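\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dR}{\operatorname{dR}}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Zt}{\widetilde Z}

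\title{\textsc{Restoring Hodge theory by alterations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that every smooth projective surface in characteristic $p$ without nontrivial $\alpha_p$-torsors has a smooth projective alteration on which the Hodge--de Rham spectral sequence degenerates and Hodge symmetry holds. This includes surfaces none of whose smooth alterations lifts modulo $p^2$. In higher dimension we prove the same in cohomological degree $1$. By contrast, every projective variety of dimension at least $2$ has a finite cover above which Kodaira vanishing always fails.
\end{abstract}

\section*{Introduction}
Over an algebraically closed field $k$ of characteristic $p>0$, the basic theorems of Hodge theory already fail for surfaces. Serre found surfaces with $h^{1,0}\neq h^{0,1}$ \cite{Ser}, Mumford found surfaces with a global $1$-form that is not closed \cite{Mum1}, and Raynaud found surfaces that violate Kodaira vanishing \cite{Ray}.

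Since singularities can be removed by an alteration \cite{dJ}, one may hope to remove these pathologies in the same way. The obvious method would be to dominate the given variety by one that lifts to characteristic $0$, and van Dobben de Bruyn proved that this cannot always be done \cite{vDdB}. His theorem concerns the method, and leaves open whether the pathologies themselves can be removed.

\begin{question}\label{Q main}
Let $X$ be a smooth projective variety over $k$. Is there a smooth projective alteration $Y\to X$ such that the theorems of Hodge theory hold on $Y$?
\end{question}

At first sight Mumford's pathology looks incurable. A non-closed form stays non-closed on every separable alteration. The Frobenius morphism kills it, but the source of Frobenius is a twist of $X$, and has a non-closed form of its own. Our main result is that there is nevertheless a cure, under one hypothesis on $H^1(X,\OO_X)$.

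\begin{thm}\label{thm main}
Let $X$ be a smooth projective variety over $k$ of dimension $d\geq2$ such that Frobenius is bijective on $H^1(X,\OO_X)$. Then there is an alteration $Y\to X$, with $Y$ smooth and projective, such that all global $1$-forms on $Y$ are closed, $h^{1,0}(Y)=h^{0,1}(Y)$, and there is a canonical decomposition
\[
H^1_{\dR}(Y)\cong H^0(Y,\Omega^1_Y)\oplus H^1(Y,\OO_Y).
\]
If $d=2$, then the Hodge--de Rham spectral sequence of $Y$ degenerates at $E_1$, and $h^{i,j}(Y)=h^{j,i}(Y)$ for all $i$ and $j$.
\end{thm}

The hypothesis says that $X$ has no nontrivial $\alpha_p$-torsors. It holds if $H^1(X,\OO_X)=0$, and more generally if $\operatorname{Pic}^0_X$ is an ordinary abelian variety.

The usual reason for degeneration in characteristic $p$ is a lift to the Witt vectors $W_2(k)$ \cite{DI}. This cannot be the reason for Theorem~\ref{thm main}:

\begin{thm}\label{thm example}
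For every $p$ there is a smooth projective surface $X$ with $H^1(X,\OO_X)=0$ and with a non-closed global $1$-form, such that no smooth projective alteration of $X$ lifts to $W_2(k)$.
\end{thm}

For the vanishing theorems, the answer to Question~\ref{Q main} is negative. In characteristic $0$, a globally generated line bundle $\mathscr M$ of Iitaka dimension at least $2$ on a normal projective variety $Y$ satisfies $H^1(Y,\mathscr M^{-1})=0$ \cite{Mum3}. In characteristic $p$ this fails on \emph{all} sufficiently large covers of any given variety of dimension at least $2$. The closedness of $1$-forms also fails there, if one demands it on all \'etale covers at once.

\begin{thm}\label{thm permanent}
Every projective variety $X_0$ over $k$ of dimension $d\geq2$ has a finite separable cover $X\to X_0$, with $X$ normal, that has the following properties.
\begin{enumerate}
\item Every normal projective variety $Y$ with a surjection $f\colon Y\to X$ carries a globally generated line bundle $\mathscr M$ of Iitaka dimension $d$ with $H^1(Y,\mathscr M^{-1})\neq0$. If $f$ is finite, then $\mathscr M$ is ample.
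\item Every smooth proper variety $Y$ with a dominant rational map $Y\dashrightarrow X$ has a finite \'etale cover, of degree prime to $p$, that carries a non-closed global $1$-form.
\end{enumerate}
\end{thm}

In particular no $Y$ as in (2) lifts to $W_2(k)$, so the question of Bhatt recalled at the end of \cite{vDdB} has a negative answer; see Remark~\ref{Rmk W2}.

The closest earlier positive results kill given cohomology classes. By Hochster and Huneke \cite{HH} and Bhatt \cite{Bha}, the classes that violate Kodaira vanishing on $X$ die on a finite cover. The cover may have bad classes of its own, and Theorem~\ref{thm permanent} shows that this is unavoidable. The difficulty in Theorem~\ref{thm main} is likewise to control the \emph{new} forms on the cover. Recent work has produced stronger failures of degeneration \cite{Che} and new obstructions to lifting \cite{HZ}, but we know of no earlier method that removes non-closed forms.

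Our answer to Question~\ref{Q main} is not complete. We have not been able to drop the hypothesis on $H^1(X,\OO_X)$, nor to treat higher cohomological degrees when $d\geq3$; see Remark~\ref{Rmk hypothesis}. We also do not decide whether every motive over $\bar{\mathbb F}_p$ occurs in a liftable variety, which is the consequence of the Tate conjecture discussed in \cite{vDdB}.

\subsection*{Outline of the proof}
Between separable maps and Frobenius lie the maps $Y\to X$ whose differential has rank $1$. Such a map makes every $1$-form $\omega$ from $X$ closed. However, the Cartier operator $C$ then produces further global forms $C\omega,C^2\omega,\ldots$ on $Y$, and in general this sequence ends with a form that is not closed. We arrange for the sequence to satisfy a linear recurrence instead.

To do so we use a universal map of rank $1$. Let $q=p^n$, and let $J$ be the space of jets $\gamma\colon\Spec k[s]/(s^q)\to X$, enlarged by some auxiliary variables. Dividing by the scalings of $s$ gives a projective variety, as in the theory of Green and Griffiths \cite{GG}. We also divide by the group scheme $\alpha_q$ of translations of $s$. The $1$-forms on the quotient turn out to be the translation invariant functions of weight $q$ on $J$, and those functions that are $p$-th powers give closed forms. For example, $C^n\omega$ corresponds to the coefficient of $s^{q-1}ds$ in $\gamma^*\omega$. There are then three steps.
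\begin{itemize}
\item Modulo $p$-th powers, the space of invariant functions of weight $q$ has dimension bounded independently of $q$ (Lemma~\ref{Lem symbol}).
\item We set a complement to the $p$-th powers equal to zero. For $q\gg0$, the resulting subscheme is smooth outside a subset of large codimension (Lemma~\ref{Lem critical}).
\item For a general complement, no new invariant functions appear on this subscheme (Proposition~\ref{Prop no new}). This is where the hypothesis on $X$ is used.
\end{itemize}
A general complete intersection in the quotient then avoids the singularities, as in the Godeaux--Serre construction \cite{Ser} and its version for infinitesimal group schemes \cite{ABM}.

Theorem~\ref{thm permanent} is more elementary. It rests on Mumford's observation that wild ramification absorbs the poles of differential forms \cite{Mum1}, and on the link between exact forms and Kodaira vanishing that goes back to Tango \cite{Tan} and Raynaud \cite{Ray}.

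\subsection*{Structure of the paper}
Section~\ref{Sec permanent} proves Theorem~\ref{thm permanent}. Section~\ref{Sec jets} studies invariant functions on jets, and Section~\ref{Sec equations} chooses the equations. Section~\ref{Sec quotient} computes the $1$-forms on the quotient. Theorems~\ref{thm main} and~\ref{thm example} are deduced in Section~\ref{Sec main}.

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic $p>0$. A \emph{variety} is an integral separated $k$-scheme of finite type, and an \emph{alteration} is a proper, surjective, generically finite morphism of varieties. For $e\in\mathbb Z$, we write $X^{(p^e)}$ for the base change of $X$ along the $e$-th power of the Frobenius of $k$. Such a twist does not affect any of the properties considered here.

On a smooth variety, $B^1=d\OO$ is the sheaf of locally exact $1$-forms. It is the kernel of the Cartier operator $C$, which takes closed $1$-forms to $1$-forms, commutes with pullback, and satisfies $C(u^p\omega)=uC(\omega)$ and $C(x^{p-1}dx)=dx$. If $X$ is smooth and projective, then $H^0(X,B^1)$ is the kernel of Frobenius on $H^1(X,\OO_X)$. Thus the hypothesis of Theorem~\ref{thm main} is equivalent to $H^0(X,B^1)=0$.

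\section{Pathologies that survive every cover}\label{Sec permanent}
The following lemma is a form of Mumford's argument in \cite{Mum1}.

\begin{Lemma}\label{Lem Mumford}
Let $X_0$ be a variety with function field $K_0$, and fix finitely many rational functions $\varphi$ and rational $1$-forms $\omega$ on $X_0$. There is a finite separable extension $K/K_0$ such that, locally on the normalisation $X$ of $X_0$ in $K$, each $\varphi$ lies in $\OO_X+K^p$ and each $\omega$ lies in the image of $\Omega^1_X$.
\end{Lemma}

\begin{proof}
On each member of a finite affine cover of $X_0$, write $\varphi=z/h^p$, and write $\omega$ as a sum of terms $a\,dz/h^p$, with $a$, $z$ and $h\neq0$ regular. Let $K$ be a splitting field of the finitely many separable polynomials $w^p+h^pw-z$ that arise. A root $w$ is regular above the affine open in question, and
\[
z/h^p=w+(w/h)^p,\qquad dz/h^p=dw.\qedhere
\]
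\end{proof}

\begin{Rmk}\label{Rmk untwist}
Let $Y\dashrightarrow X$ be dominant, with $\dim X>0$ and function fields $K\subseteq L$. Since $\bigcap_eL^{p^e}=k$, there is a largest $e$ with $K\subseteq L^{p^e}$. The inclusion $K^{1/p^e}\subseteq L$ defines a map $Y\dashrightarrow X^{(p^{-e})}$. If $Y$ is normal and the original map is a morphism, then so is this one. Hence, after replacing $X$ by a twist, we may assume that $K\not\subseteq L^p$.
\end{Rmk}

For a finitely generated field $L/k$, let $Z_n(L)$ be the set of $\omega\in\Omega^1_L$ such that $\omega,C\omega,\ldots,C^{n-1}\omega$ are successively defined and closed. It is a vector space over $L^{p^n}$.

\begin{Lemma}\label{Lem algebraic}
Let $x,u\in L$ with $dx\neq0$. If $x^au\,dx\in Z_n(L)$ for all $a\geq0$ and all $n$, then $u$ is algebraic over $k(x)$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the set of all such $u$. If $u\in\Lambda$, then $du\wedge dx=0$, so $u=\sum_{b=0}^{p-1}u_b^px^b$ with $u_b\in L$. The formula
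\[
C\big(x^{pa+p-1-b}u\,dx\big)=x^au_b\,dx
\]
shows that $u_b\in\Lambda$. Therefore the field $L'=k(x,\Lambda)$ satisfies $L'=L'^p(x)$. It is finitely generated over $k$, so $p^{\operatorname{trdeg}L'}=[L':L'^p]\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm permanent}]
Embed $X_0$ in a projective space with coordinates $t_j$, where $t_0\neq0$ on $X_0$. Choose a separating transcendence basis $(x_i)_{i\in\mathbb Z/d}$ of $K_0$. Apply Lemma~\ref{Lem Mumford} to the functions $(t_j/t_0)^px_i$ and to the forms $x_{i+1}dx_i$ and $x_ix_{i+1}dx_i$. Choose an elliptic curve $E$ with a separable map $x\colon E\to\mathbb P^1$. After a further finite separable extension of $K$, each $x_i$ is the pullback of $x$ under a rational map $X\dashrightarrow E$. This defines $X$.

Let $Y$ be as in (1) or (2), with function field $L$. By Remark~\ref{Rmk untwist}, after twisting all of these data we may assume that $K\not\subseteq L^p$. As $K=K^p(x_1,\ldots,x_d)$, there is an $i$ with $x_i\notin L^p$.

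(1) Let $\mathscr M$ be the pullback of $\OO_{X_0}(1)$. Since $Y$ is normal, $\Frob_*\OO_Y/\OO_Y$ is a subsheaf of the constant sheaf $L/L^p$. The $t_j$ generate $\mathscr M$, so the rule $\sigma\mapsto(\sigma/t_0)^px_i$ defines a nonzero $\OO_Y$-linear map $\mathscr M\to\Frob_*\OO_Y/\OO_Y$. In the exact sequence
\[
0\to\mathscr M^{-1}\to\Frob_*\mathscr M^{-p}\to(\Frob_*\OO_Y/\OO_Y)\otimes\mathscr M^{-1}\to0,
\]
the right term thus has a nonzero section, and the middle term has none. Hence $H^1(Y,\mathscr M^{-1})\neq0$.

(2) The map to $E$ attached to $x_i$ extends to a morphism $g\colon Y\to E$. Let $\Delta$ be the polar divisor of $x$ on $E$, and put $\omega=x_{i+1}dx_i$. The forms $\omega$ and $x_i\omega$ are regular on $Y$, because $Y\dashrightarrow X$ is defined in codimension $1$. As $1$ and $x$ generate $\OO_E(\Delta)$, the form $\omega$ vanishes along $g^*\Delta$.

For $m$ prime to $p$, let $Y_m$ be a connected component of the pullback of $[m]\colon E\to E$ along $g$, and let $L_m$ be its function field. Then $h\omega$ is regular on $Y_m$ for all $h\in H^0(E,\OO([m]^*\Delta))$. Suppose that all global $1$-forms on all $Y_m$ are closed. Then $C$ preserves global forms, so $h\omega\in Z_n(L_m)$ for all $n$.

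Fix $n$ and take $m\gg0$. By Riemann--Roch, there are functions $h$ as above that vanish at a given point outside $[m]^*\Delta$ to the orders $0,1,\ldots,p^n-1$. They form a basis of $k(E)$ over $k(E)^{p^n}$, where $E$ is viewed as the source of $[m]$. It follows that $x_i^a\omega\in Z_n(L_m)$ for all $a$. Since $L_m/L$ is separable, we get $x_i^a\omega\in Z_n(L)$. This holds for all $n$, so Lemma~\ref{Lem algebraic} makes $x_{i+1}$ algebraic over $k(x_i)$, which is absurd.
\end{proof}

\begin{Rmk}\label{Rmk W2}
Property (2) passes to a smooth projective alteration of $X$, which exists by \cite{dJ}. If $Y$ lifts to $W_2(k)$, then so do its finite \'etale covers, and all global $1$-forms on them are closed by \cite[Cor.~2.4]{DI}. So no smooth proper variety that rationally dominates $X$ lifts to $W_2(k)$.
\end{Rmk}

\section{Invariant functions on jets}\label{Sec jets}
The following notation is in force until the end of Section~\ref{Sec quotient}.

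\begin{Setup}\label{Setup}
Let $X$ be a smooth projective variety of dimension $d\geq0$ with $H^0(X,B^1)=0$. Put $N=d+5$, and let $q=p^n$ with $n\geq2$. Let $J$ be the smooth variety that parametrises morphisms $\gamma\colon\Spec k[s]/(s^q)\to X$ together with $N$ differential forms
\[
y_b(s)\,ds=\sum_{j<q}y_{b,j}s^j\,ds\qquad(1\leq b\leq N)
\]
on the source. The substitutions $s\mapsto\lambda s+\tau$ define an action of $G=\alpha_q\rtimes\Gm$ on $J$.

The map $\gamma\mapsto\gamma(0)$ identifies $J$ with the relative spectrum of an $\OO_X$-algebra $R=\bigoplus_{m\geq0}R_m$, graded by the weight for $\Gm$. In local \'etale coordinates $x_1,\ldots,x_d$ on $X$, write $x_a(s)=\sum_{j<q}x_{a,j}s^j$ for $\gamma^*x_a$. Then $R$ is a polynomial algebra over $\OO_X$ on the $x_{a,j}$ with $j\geq1$, which have weight $j$, and the $y_{b,j}$, which have weight $j+1$. In particular $R_1=\Omega^1_X\oplus\OO_X^N$ does not depend on $q$.

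We write the action of $\alpha_q$ on $R$ as $\rho_\tau(f)=\sum_{j<q}D_j(f)\tau^j$, where $\tau^q=0$. The operator $D_j$ raises weights by $j$, so we give $\tau$ weight $-1$. We have
\begin{equation}\label{Eq Hasse}
D_iD_j=\tbinom{i+j}{i}D_{i+j},
\end{equation}
where the right hand side is $0$ if $i+j\geq q$.
\end{Setup}

Let $z$ stand for any of the letters $x_a$ or $y_b$. The functions $z_j$ with $0\leq j<q$, for all these letters together, are \'etale coordinates on $J$. We write $\partial_j=\partial/\partial z_j$, and statements about $\partial_j$ are meant for every letter $z$. Since $\rho_\tau(z_l)=\sum_j\binom jl z_j\tau^{j-l}$, the chain rule gives
\begin{equation}\label{Eq chain}
\partial_j\rho_\tau(f)=\sum_{l\leq j}\tbinom jl\tau^{j-l}\rho_\tau(\partial_lf).
\end{equation}

\begin{Def}
For $q'\in\{1,p,\ldots,q\}$, let $W_{q'}$ be the space of $f\in H^0(X,R_{q'})$ with $D_jf=0$ for $0<j<q'$. It has finite dimension. We write $W=W_q$ for the space of $\alpha_q$-invariant functions of weight $q$ on $J$.
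\end{Def}

\begin{Ex}\label{Ex monomials}
For $0\leq e\leq n$, the monomial $y_{b,p^e-1}^{q/p^e}$ lies in $W$. Indeed, $\binom{j}{p^e-1}$ vanishes in $k$ unless $j\equiv-1\pmod{p^e}$, so $\rho_\tau(y_{b,p^e-1})$ is a polynomial in $\tau^{p^e}$. For $e<n$ these monomials are $p$-th powers.
\end{Ex}

The differential of an invariant function is determined by its highest partial derivatives.

\begin{Lemma}\label{Lem symbol}
If $f\in W_{q'}$, then $\partial_jf=D_{q'-1-j}(\partial_{q'-1}f)$ for $0\leq j<q'$. Consequently the space $dW\subseteq H^0(J,\Omega^1_J)$ has dimension at most
\[
r_0=h^0(X,R_1\otimes\Omega^1_X)+N,
\]
which does not depend on $q$.
\end{Lemma}

\begin{proof}
Binomial inversion of \eqref{Eq chain} gives $\rho_\tau(\partial_lf)=\sum_j\binom lj(-\tau)^{l-j}\partial_j\rho_\tau(f)$. For $l=q'-1$ we have $\binom lj=(-1)^j$ and $(-1)^l=1$ in $k$, so
\[
\rho_\tau(\partial_{q'-1}f)=\sum_{j<q'}\tau^{q'-1-j}\partial_j\rho_\tau(f).
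\]
Since $\rho_\tau(f)\equiv f\pmod{\tau^{q'}}$, the first statement follows by comparing coefficients.

Forgetting the coefficients of $s^{q-1}$ makes $J$ a torsor under the pullback of $T_X\oplus\OO_X^N$. The derivative of $f\in W$ along the fibres of this torsor is
\[
\Big(\sum_a\frac{\partial f}{\partial x_{a,q-1}}\otimes dx_a,\ \Big(\frac{\partial f}{\partial y_{b,q-1}}\Big)_b\Big)\in H^0(X,R_1\otimes\Omega^1_X)\oplus k^N.
\]
We call it the \emph{symbol} of $f$. By the first statement, it determines $df$.
\end{proof}

The next lemma is the only place where the hypothesis $H^0(X,B^1)=0$ is used.

\begin{Lemma}\label{Lem no exact}
Let $q'<q$ and $\nu\in W_{q'}$. If $D_{(p-1)q'}\nu=0$, then $\nu=0$.
\end{Lemma}

\begin{proof}
First let $q'=1$. Then $\nu=\sum_a\omega_ax_{a,1}+\sum_b\lambda_by_{b,0}$ for a global form $\omega=\sum_a\omega_adx_a$ and constants $\lambda_b$. The function $D_{p-1}\nu$ is the coefficient of $s^{p-1}ds$ in $\gamma^*\omega+\sum_b\lambda_by_b(s)ds$. Its vanishing forces $\lambda_b=0$. In \eqref{Eq chain} with $j=p-1$ and $z=x_a$, the coefficient of $\tau^{p-1}$ gives
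\[
0=\partial_0\nu-D_1\partial_1\nu=\sum_{a'}\Big(\frac{\partial\omega_{a'}}{\partial x_a}-\frac{\partial\omega_a}{\partial x_{a'}}\Big)x_{a',1},
\]
so $\omega$ is closed. For every formal arc $\gamma$ in $X$, the coefficient of $s^{p-1}ds$ in $\gamma^*\omega$ is the $p$-th power of the constant coefficient of $\gamma^*C\omega$. Hence $C\omega=0$, and $\omega\in H^0(X,B^1)=0$.

Now let $q'>1$, so that $q'+1<q$. For reasons of weight, $\partial_j\nu=0$ for $j>q'$. In \eqref{Eq chain} with $j=q'+1$, the coefficient of $\tau$ gives $\partial_{q'}\nu=\partial_{q'+1}D_1\nu=0$. With $j=pq'-1$, the coefficient of $\tau^{(p-1)q'}$ then gives
\[
\tbinom{pq'-1}{q'-1}\partial_{q'-1}\nu=\partial_{pq'-1}D_{(p-1)q'}\nu=0.
\]
The binomial coefficient is nonzero in $k$, so $d\nu=0$ by Lemma~\ref{Lem symbol}. Thus $\nu=\nu_0^p$ with $\nu_0\in H^0(X,R_{q'/p})$. Since $D_{pj}\nu=(D_j\nu_0)^p$ for $pj<q$, the function $\nu_0$ satisfies the hypotheses for $q'/p$, and we conclude by induction.
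\end{proof}

Let $\pi\colon J\to\A^{2N}$ be the map given by the $N\times2$ matrix $(y_{b,0},y_{b,1})_b$.

\begin{Lemma}\label{Lem critical}
Let $c\geq1$. If $q$ is large enough in terms of $X$ and $c$, then for every $f\in W$ with $df\neq0$, the image of $df$ in $\Omega^1_{J/\A^{2N}}$ vanishes only on a subset of codimension at least $c$.
\end{Lemma}

\begin{proof}
If one of the constants $\partial f/\partial y_{b,q-1}$ is nonzero, then the zero locus is empty. Otherwise the symbol of $f$ is a nonzero section $\beta=\sum_a\beta_a\otimes dx_a$ of $R_1\otimes\Omega^1_X$.

The nonzero sections of this bundle vanish at every point to order at most some $M\geq1$ that depends only on $X$. Indeed, the pairs $([\beta],x)$ with $\ord_x\beta\geq m$ form a descending chain of closed subsets of $\mathbb P(H^0(X,R_1\otimes\Omega^1_X))\times X$ with empty intersection. Put $e=M(c+1)$, and assume that $q\geq e+2c$.

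It suffices to bound the codimension in the fibre $J_x$ over each closed point $x\in X$. Choose $a$ such that in the expression
\[
\beta_a=\sum_{a'}h_{a'}x_{a',1}+\sum_b\tilde h_by_{b,0},
\]
one of the coefficients, say $h$, has order at most $M$ at $x$. By Lemma~\ref{Lem symbol}, all $D_j\beta_a$ vanish on the zero locus in question. So its points satisfy
\begin{equation}\label{Eq ODE}
\sum_{a'}h_{a'}(\gamma(s))\,\frac{dx_{a'}}{ds}+\sum_b\tilde h_b(\gamma(s))\,y_b(s)=0\quad\text{in }k[s]/(s^q).
\end{equation}
We distinguish two kinds of points.

Consider first the points with $h(\gamma(s))\equiv0\pmod{s^e}$. If there are any, then $h(x)=0$. In suitable formal coordinates $u_1,\ldots,u_d$ at $x$, the function $h$ is a unit times a Weierstrass polynomial of degree at most $M$ in $u_1$. Fix $u_2(s),\ldots,u_d(s)$, viewed as polynomials. Then $u_1(s)$ agrees to order at least $e/M=c+1$ with one of the roots of this Weierstrass polynomial in an algebraic closure of $k((s))$. So its coefficients of $s,\ldots,s^c$ take only finitely many values. These points therefore form a subset of codimension at least $c$.

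Now consider a solution of \eqref{Eq ODE} with $\ord_sh(\gamma(s))<e$. Vary the series $x_{a'}(s)$ or $y_b(s)$ that belongs to $h$ by an element $v\in sk[s]/(s^q)$. The linearisation of \eqref{Eq ODE} has the form
\[
v\longmapsto A\,\frac{dv}{ds}+Bv,
\]
where one of $A,B\in k[s]/(s^q)$ equals $h(\gamma(s))$. Put $t=\min(\ord A-1,\ord B)<e$. Then $s^j$ is sent to $(jA_{t+1}+B_t)s^{j+t}$ plus higher terms, where the coefficients $A_{t+1}$ and $B_t$ are not both zero. Of two consecutive values $j\in\{1,\ldots,q-e\}$, at least one gives a nonzero leading term. So the linearisation has rank at least $c$, and the solutions of \eqref{Eq ODE} have codimension at least $c$ near this point.
\end{proof}

\section{Choosing the equations}\label{Sec equations}
From now on, we take $n\geq\max(r_0,h^1(X,\OO_X))$ so large that Lemma~\ref{Lem critical} holds with $c=2r_0+d+4$.

\begin{Def}\label{Def admissible}
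A subspace $U\subseteq W$ is \emph{admissible} if
\begin{enumerate}
\item $d\colon U\to dW$ is injective;
\item $U\cap D_{q-q/p}(W_{q/p})=0$;
\item $U\otimes\OO_X\to R_q$ is a split injection of $\OO_X$-modules.
\end{enumerate}
It is \emph{complete} if in addition $dU=dW$.
\end{Def}

\begin{Lemma}\label{Lem complete}
There exists a complete admissible subspace.
\end{Lemma}

\begin{proof}
Let $r=\dim dW$. We show that each condition holds on a nonempty open subset of the Grassmannian of $r$-dimensional subspaces of $W$. For (1) this is clear. The map $\nu\mapsto\nu^p$ embeds $W_{q/p}$ semilinearly in the kernel of $d$ on $W$. Hence $\dim W_{q/p}\leq\dim W-r$, which gives (2). As $r\leq r_0\leq n$, we can choose $r$ of the monomials of Example~\ref{Ex monomials}. Taking their coefficients defines an $\OO_X$-linear map $R_q\to\OO_X^r$ that maps $W$ onto $k^r$. Condition (3) holds whenever $U\to k^r$ is bijective.
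\end{proof}

Fix an admissible subspace $U$ with basis $f_1,\ldots,f_r$, so that $r\leq r_0$. Let $I\subseteq R$ be the ideal it generates, and let $\Zt\subseteq J$ be the corresponding $G$-stable subscheme. It contains the \emph{zero section} $X\subseteq J$, which is defined by the ideal $R_{>0}$.

\begin{Lemma}\label{Lem good locus}
The scheme $\Zt$ has pure codimension $r$ in $J$. It has a smooth $G$-stable open subset $\Zt^\circ$, whose complement has codimension at least $d+4$, on which all stabiliser group schemes are trivial.
\end{Lemma}

\begin{proof}
Let $\Sigma\subseteq J$ be the locus where the $df_i$ are linearly dependent in $\Omega^1_{J/\A^{2N}}$. It is the union over $[f]\in\mathbb P(U)$ of the loci of Lemma~\ref{Lem critical}, so it has codimension at least $c-r\geq r+d+4$. Every component of $\Zt$ has codimension at most $r$, and $\Zt\setminus\Sigma$ has codimension $r$ and is smooth over $\A^{2N}$. This proves the first statement.

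Let $\Zt^\circ\subseteq\Zt\setminus\Sigma$ be the locus where the matrix $(y_{b,0},y_{b,1})_b$ has rank $2$. The matrices of lower rank have codimension $N-1=d+4$, so the complement of $\Zt^\circ$ is as claimed. The open set $\Zt^\circ$ is stable under $\Gm$, and under $\alpha_q$ because $\alpha_q$ is infinitesimal.

At a point of $\Zt^\circ$ some $y_{b,0}$ is nonzero, so the stabiliser has no nontrivial geometric points. The Lie algebra of $G$ is spanned by the Euler field and $D_1$, which send $y_{b,0}$ to $y_{b,0}$ and $y_{b,1}$ respectively. So the stabiliser also has trivial Lie algebra.
\end{proof}

In particular, the Koszul complex of the $f_i$ resolves $R/I$. Thus the coefficients of any relation $\sum a_if_i=0$ lie in $I$, and they vanish if their weight is less than $q$. We now show that imposing the equations creates no new invariants of weight $q$. A subscript on a graded vector space denotes the part of the given weight.

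\begin{Prop}\label{Prop no new}
Let $A=H^0(X,R/I)$. Then
\begin{enumerate}
\item the natural map $W/U\to A_q^{\alpha_q}$ is an isomorphism;
\item $H^1(\alpha_q,A)_0=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
We have $I_j=0$ for $j<q$ and $H^0(X,I_q)=U$. So Lemma~\ref{Lem no exact} and Definition~\ref{Def admissible}(2) give the following statement:
\begin{equation}\label{Eq key}
\text{if } q'<q,\ \nu\in W_{q'}\text{ and }D_{(p-1)q'}\nu\in H^0(X,I),\text{ then }\nu=0.
\end{equation}
We will also use that $\binom{pq'}{q'}=0$ in $k$, and that if $j$ is not a power of $p$, then $\binom ji\neq0$ in $k$ for some $0<i<j$.

(1) Injectivity is clear. By Definition~\ref{Def admissible}(3), an invariant element of $A_q$ lifts to some $\Psi\in H^0(X,R_q)$, and then $D_j\Psi\in H^0(X,I)$ for $0<j<q$. Suppose that $\Psi\notin W$, and let $q'>0$ be minimal with $D_{q'}\Psi\neq0$. By \eqref{Eq Hasse}, $q'$ is a power of $p$. Since $I_{q+q'}=\bigoplus_iR_{q'}f_i$, we can write
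\[
D_{q'}\Psi=\sum_i\nu_if_i,\qquad\nu_i\in H^0(X,R_{q'}).
\]
For $0<j<q'$ we have $\sum_iD_j(\nu_i)f_i=D_{q'}D_j\Psi=0$. The coefficients have weight $q'+j<q$, so they vanish, and $\nu_i\in W_{q'}$. Moreover $D_{(p-1)q'}D_{q'}=0$, so $\sum_iD_{(p-1)q'}(\nu_i)f_i=0$, and these coefficients lie in $I$. Now \eqref{Eq key} gives $\nu_i=0$ for all $i$, a contradiction.

(2) A cocycle of weight $0$ is a polynomial $c(\tau)=\sum_{0<j<q}c_j\tau^j$ with $c_j\in A_j=H^0(X,R_j)$ and $c(\sigma+\tau)=c(\tau)+\rho_\tau c(\sigma)$. In other words,
\[
D_ic_j=\tbinom{i+j}{i}c_{i+j}\quad\text{in }A\qquad(0<i,j<q),
\]
with $c_{i+j}=0$ for $i+j\geq q$. Suppose that $c\neq0$, and let $q'$ be minimal with $c_{q'}\neq0$. Again $q'$ is a power of $p$. For $0<j<q'$ we have $D_jc_{q'}=D_{q'}c_j=0$, and this holds in $R$ because $q'+j<q$. Finally $D_{(p-1)q'}c_{q'}=0$ in $A$. So \eqref{Eq key} gives $c_{q'}=0$, a contradiction.
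\end{proof}

\section{Differential forms on the quotient}\label{Sec quotient}
The graded algebra $S=(R/I)^{\alpha_q}$ contains all $q$-th powers, so it is of finite type over $\OO_X^q$. Hence $\bar Z=\Proj S$ is projective over $X^{(q)}$, and it is homeomorphic to $\Proj(R/I)$. Let $Z\subseteq\bar Z$ be the open subset corresponding to $\Zt^\circ$. By Lemma~\ref{Lem good locus}, its complement has codimension at least $d+4$, and
\[
\Zt^\circ\longrightarrow Q=\Zt^\circ/\alpha_q\longrightarrow Z
\]
is an $\alpha_q$-torsor followed by a $\Gm$-torsor. Regularity descends along faithfully flat maps, so $Q$ and $Z$ are smooth. The sections of the line bundle $\OO_Z(m)$ are the functions of weight $m$ on $Q$. We put $\mathscr L=\OO_Z(q)$.

The following is a graded version of the standard description of forms on the base of an $\alpha_p$-torsor; compare \cite[Prop.~2.4]{HodgeRing}.

\begin{Lemma}\label{Lem theta}
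There is an inclusion $\theta\colon\mathscr L\to\Omega^1_Z$ as a subbundle with the following properties.
\begin{enumerate}
\item The pullback of $\Omega^1_Z/\mathscr L$ to $\Zt^\circ$ is a subbundle of $\Omega^1_{\Zt^\circ}$, and it is annihilated by the vector field $D_1$.
\item For a local section $\psi$ of $\mathscr L$, the form $\theta(\psi)$ is closed if and only if $d\psi=0$ on $\Zt^\circ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Above an affine open of $Z$, the $\alpha_q$-torsor has the form $\OO_Q[t]/(t^q-a)$ with $\rho_\tau(t)=t+\tau$. Replacing $t$ by its component of weight $-1$, we may assume that $a$ has weight $-q$. Any other choice of $t$ differs by a function on $Q$, so the forms $da$ glue. We have
\[
\Omega^1_{\Zt^\circ}=\big((\Omega^1_Q/\OO_Q\,da)\otimes\OO_{\Zt^\circ}\big)\oplus\OO_{\Zt^\circ}\,dt.
\]
Since $\Zt^\circ$ and $Q$ are smooth of the same dimension, $da$ vanishes nowhere. Its contraction with the Euler field is $-qa=0$. Therefore $\theta(\psi)=\psi\,da$ descends to $Z$ and defines a subbundle. The displayed formula gives (1). It also gives (2), because $d\psi\wedge da=0$ on $Q$ if and only if $d\psi\in\OO_Q\,da$.
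\end{proof}

\begin{Con}\label{Con V}
Choose a sufficiently divisible multiple $w\geq2q$ of $q$, and a sufficiently ample line bundle $\mathscr A$ on $X^{(q)}$. Then $\mathscr H=\OO(w)\otimes\mathscr A$ is a line bundle on $\bar Z$, and the sections in $H^0(X^{(q)},S_w\otimes\mathscr A)$ embed $\bar Z$ in a projective space. Let $V\subseteq\bar Z$ be a general linear section of dimension $d+3$. It misses $\bar Z\setminus Z$, so it is smooth and projective by Bertini's theorem.
\end{Con}

\begin{Thm}\label{Thm forms}
The scheme $V$ is a smooth projective variety that surjects onto $X^{(q)}$. Moreover:
\begin{enumerate}
\item there is an injection $H^1(V,\OO_V)\to H^1(X,\OO_X)$ that commutes with Frobenius;
\item the map $\theta$ induces an isomorphism $W/U\to H^0(V,\Omega^1_V)$;
\item if $U$ is complete, then all global $1$-forms on $V$ are closed.
\end{enumerate}
\end{Thm}

\begin{proof}
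Let $T\subseteq\Zt$ be cut out by the equations of $V$, and let $T^\circ$ be the complement of the zero section in $T$. Then $T^\circ\to V$ is a $G$-torsor, so $\dim T^\circ=d+4$. Counting equations shows that every component of $T$ has dimension at least $d+4$. Hence $T$ is a local complete intersection of pure dimension $d+4$, in which the zero section has codimension $4$. In particular,
\begin{equation}\label{Eq depth}
H^i(T^\circ,\mathscr E)=H^i(T,\mathscr E)\qquad(i=0,1)
\end{equation}
for every vector bundle $\mathscr E$ on $T$. The graded $\OO_X$-algebra $\OO_T$ has no negative weights, and it agrees with $R/I$ in weights less than $2q$.

Every fibre of $T\to X$ has dimension at least $4$, so it meets $T^\circ$. Thus $V\to X^{(q)}$ is surjective. By \eqref{Eq depth}, we have $H^0(V,\OO_V)\subseteq H^0(T,\OO_T)_0=k$, so $V$ is connected.

For a vector bundle $\mathscr E$ on $V$ with pullback $\widetilde{\mathscr E}$ to $T^\circ$, descent along the $G$-torsor gives an exact sequence
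\begin{equation}\label{Eq descent}
0\to H^1\big(\alpha_q,H^0(T^\circ,\widetilde{\mathscr E})\big)_0\to H^1(V,\mathscr E)\to H^1(T^\circ,\widetilde{\mathscr E})_0.
\end{equation}
Take $\mathscr E=\OO_V$. Cocycles of weight $0$ and their defining identities involve only weights less than $2q$, so the left term vanishes by Proposition~\ref{Prop no new}(2). The right term is $H^1(X,\OO_X)$ by \eqref{Eq depth}. This proves (1).

Next take $\mathscr E=\mathscr H^{-1}|_V$. The right term of \eqref{Eq descent} is $H^1(T,\mathscr A^{-1})_{-w}=0$. A cochain for the left term has the form $\sum_{j<q}c_j\tau^j$ with $c_j\in H^0(T,\mathscr A^{-1})_{j-w}=0$. Hence $H^1(V,\mathscr H^{-1})=0$. Also $H^0(V,\mathscr H^{-1})=0$, and the conormal bundle of $V$ in $Z$ is a sum of copies of $\mathscr H^{-1}$. We conclude that
\begin{equation}\label{Eq restrict}
H^0(V,\Omega^1_Z|_V)\xrightarrow{\ \sim\ }H^0(V,\Omega^1_V).
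\end{equation}

We claim that $(\Omega^1_Z/\mathscr L)|_V$ has no nonzero section. By Lemma~\ref{Lem theta}(1), such a section gives a section $\eta$ of $\Omega^1_{\Zt^\circ}|_{T^\circ}$ of weight $0$ that is annihilated by $D_1$. Consider the conormal sequence
\[
0\to\bigoplus_i\OO_{T^\circ}\,df_i\to\Omega^1_J|_{T^\circ}\to\Omega^1_{\Zt^\circ}|_{T^\circ}\to0.
\]
Since $H^1(T^\circ,\OO)_{-q}=0$, the section $\eta$ lifts to an element
\[
\omega\in H^0(T^\circ,\Omega^1_J|_{T^\circ})_0=H^0(T,\Omega^1_J|_T)_0=H^0(X,\Omega^1_X).
\]
The contraction of $\omega=\sum\omega_adx_a$ with $D_1$ is the function $\sum\omega_ax_{a,1}$. It vanishes on $T^\circ$, hence on $T$. But $\OO_T$ agrees with $R$ in weight $1$, so $\omega=0$. This proves the claim.

By the claim and \eqref{Eq restrict}, the map $\theta$ identifies $H^0(V,\Omega^1_V)$ with
\[
H^0(V,\mathscr L|_V)=H^0(T,\OO_T)_q^{\alpha_q}=A_q^{\alpha_q}.
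\]
This is $W/U$ by Proposition~\ref{Prop no new}(1), which proves (2). If $U$ is complete, then every class in $W/U$ has a representative $\Psi$ with $d\Psi=0$. The form $\theta(\Psi)$ is closed on $Z$ by Lemma~\ref{Lem theta}(2), hence so is its restriction to $V$. This proves (3).
\end{proof}

\section{Main construction}\label{Sec main}
It remains to balance the Hodge numbers and to lower the dimension. For the latter we use a well-known Lefschetz property.

\begin{Lemma}\label{Lem Lefschetz}
Let $P$ be a smooth projective variety of dimension at least $3$, and let $H\subseteq P$ be a smooth hypersurface section of degree $m\gg0$. Then restriction to $H$ is an isomorphism on $H^0(\Omega^1)$ and on $H^1(\OO)$.
\end{Lemma}

\begin{proof}
By Serre duality and Serre vanishing, the bundles $\OO_P(-m)$, $\OO_P(-2m)$ and $\Omega^1_P(-m)$ have no cohomology in degrees at most $2$. This gives $H^1(\OO_P)=H^1(\OO_H)$ and $H^0(\Omega^1_P)=H^0(\Omega^1_P|_H)$, as well as $H^i(\OO_H(-m))=0$ for $i\leq1$. The conormal sequence of $H$ finishes the proof.
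\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Choose a complete admissible subspace $U$ (Lemma~\ref{Lem complete}), and let $V$ be as in Construction~\ref{Con V}. After a twist, $V$ surjects onto $X$. By Theorem~\ref{Thm forms}, all its global $1$-forms are closed, and Frobenius is injective, hence bijective, on $H^1(V,\OO_V)$. The space $W/U$ is isomorphic to the kernel of $d$ on $W$, so Example~\ref{Ex monomials} gives
\[
h^{1,0}(V)\geq Nn\geq h^1(X,\OO_X)\geq h^{0,1}(V).
\]

By \cite[Prop.~15]{Ser}, there is a smooth complete intersection surface with a free action of $\mathbb Z/p$. Let $V'$ be the quotient. A smooth complete intersection surface has $h^{1,0}=h^{0,1}=0$. Hence $h^{1,0}(V')=0$, and $H^1(V',\OO_{V'})=\operatorname{Hom}(\mathbb Z/p,k)$ is a line on which Frobenius is bijective. By the K\"unneth formula, the product of $V$ with $h^{1,0}(V)-h^{0,1}(V)$ copies of $V'$ satisfies $h^{1,0}=h^{0,1}$. Its global $1$-forms are still closed, and Frobenius is still bijective on its $H^1(\OO)$.

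Cut this product by successive general hypersurfaces of large degree, until a smooth projective variety $Y$ of dimension $d$ remains. The three properties persist by Lemma~\ref{Lem Lefschetz}. Before each cut, all fibres over $X$ have positive dimension, so they meet the hypersurface. Thus $Y\to X$ is surjective, and it is an alteration.

The $p$-th power map $\OO_Y\to\Omega^\bullet_Y$ induces a semilinear map $H^1(Y,\OO_Y)\to H^1_{\dR}(Y)$. Its composition with the projection to $H^1(Y,\OO_Y)$ is Frobenius, which is bijective. The kernel of this projection is the space of closed global $1$-forms, which is all of $H^0(Y,\Omega^1_Y)$. This gives the canonical decomposition of $H^1_{\dR}(Y)$.

Let $d=2$. The equality $\dim H^m_{\dR}(Y)=\sum_{i+j=m}h^{i,j}(Y)$ holds for $m=0,1$. It follows for $m=3,4$ by Poincar\'e and Serre duality, and then for $m=2$ by comparing Euler characteristics. So the spectral sequence degenerates. Hodge symmetry follows from $h^{1,0}=h^{0,1}$ and Serre duality.
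\end{proof}

The example of Theorem~\ref{thm example} comes from the same construction with the equations left out.

\begin{proof}[Proof of Theorem~\ref{thm example}]
Apply Construction~\ref{Con V} to $\Spec k$ and the admissible subspace $U=0$. By Theorem~\ref{Thm forms}, we get a smooth projective threefold $V$ with $H^1(V,\OO_V)=0$, together with an ample line bundle $\mathscr L$ and a nonzero map $\mathscr L\to\Omega^1_V$. By Lemma~\ref{Lem theta}(2), the form $\theta(y_{1,q-1})$ on $Z$ is not closed. A general linear section passes through a general point of $Z$ with a general tangent space, so the restriction of this form to $V$ is not closed either.

Let $X\subseteq V\times V$ be a surface cut out by successive general hypersurfaces of large degree. Then $H^1(X,\OO_X)=0$ by Lemma~\ref{Lem Lefschetz}. The surface $X$ also passes through a general point with a general tangent plane. This has three consequences. First, $X$ carries a non-closed global $1$-form. Second, both projections $X\to V$ are generically finite onto their images, so the two pullbacks $\mathscr L_1,\mathscr L_2$ of $\mathscr L$ are nef and big. Third, the map $\mathscr L_1\oplus\mathscr L_2\to\Omega^1_X$ is generically an isomorphism.

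Let $f\colon Y\to X$ be a smooth projective alteration. By Remark~\ref{Rmk untwist}, we may assume that $f^*\Omega^1_X\to\Omega^1_Y$ is nonzero. Then $H^0(Y,\Omega^1_Y\otimes f^*\mathscr L_i^{-1})\neq0$ for some $i$. On a smooth projective surface that lifts to $W_2(k)$, however, $H^0(\Omega^1\otimes\mathscr M^{-1})=0$ for every nef and big line bundle $\mathscr M$ \cite[Cor.~2.8]{DI}. So $Y$ does not lift.
\end{proof}

\begin{Rmk}\label{Rmk hypothesis}
The obstacle to removing the hypothesis from Theorem~\ref{thm main} is that locally exact forms generate new forms. Suppose that $\theta_1,\theta_2\in H^0(Y,B^1)$ satisfy $\theta_1\wedge\theta_2=0$, as they do if they are pulled back along a map of rank $1$. Write $\theta_1=dg$ locally. Then $g\theta_2$ is closed, and $C(g\theta_2)$ does not depend on the choice of $g$, so it is a global $1$-form. The hypothesis on $X$ and Definition~\ref{Def admissible}(2) ensure that such products never occur in our construction. We do not know whether every surface with $\alpha_p$-torsors has a smooth alteration on which all global $1$-forms are closed. Nor do we know whether the alteration in Theorem~\ref{thm main} can be chosen with torsion-free crystalline cohomology.
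\end{Rmk}

\end{document}
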